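\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Koro}[Theo]{Corollary}
\newtheorem{Def}[Theo]{Definition}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{proj.dim}
\DeclareMathOperator{\gd}{gl.dim}
\DeclareMathOperator{\fd}{fin.dim}
\DeclareMathOperator{\lfPD}{lfPD}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lraf}[1]{\stackrel{#1}{\lra}}
\newcommand{\Db}[1]{{\mathscr D}^b(#1)}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}

\title{Almost $\DD$-split sequences and tilting bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
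\maketitle

\begin{abstract}
We give a short proof of the theorem of Hu and Xi that an almost
$\DD$-split sequence yields a derived equivalence between two
endomorphism rings. The morphisms that factor through $\DD$ form a
bimodule over these rings. The sequence resolves this bimodule on both
sides, and the tilting property is read off by comparing the two
resolutions.
\end{abstract}

\section{Introduction}

Exchanging one direct summand of an object for another is a basic
operation in representation theory, and it often preserves the derived
category of the endomorphism ring. Hu and Xi \cite[Theorem 1.1]{HX}
found a general reason for this. If $X\to M'\to Y$ is an almost
$\add(M)$-split sequence in an additive category (Definition \ref{def}),
then the endomorphism rings of $M\oplus X$ and $M\oplus Y$ are
derived-equivalent via a tilting module, and their finitistic dimensions
are both finite or both infinite. In particular, Auslander-Reiten
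sequences give rise to derived equivalences.

The earlier proofs known to us have two parts. One shows that a certain
module or complex is self-orthogonal. The other, longer part computes
its endomorphism ring by lifting morphisms along the sequence and
studying the ambiguity of the lifts. For this, Hu and Xi
\cite[Lemma 3.4]{HX} present both rings as quotients of rings of
commutative squares. In later generalizations, Chen and Xi
\cite[Proposition 2.2]{CX} construct a homomorphism on homotopy classes
of chain maps and determine its kernel and image, while Chen and Hu
\cite[Section 3]{CH} construct two surjections from a ring of chain maps
and compare their kernels. Can this computation be avoided?

It can, if the tilting module is regarded from the start as a bimodule.
We prove the theorem in the following form.

\begin{Theo}\label{main}
Let $M$ be an object of an additive category $\CC$, and let
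$X\to M'\to Y$ be an almost $\add(M)$-split sequence in $\CC$. Put
$\Lambda=\End_\CC(M\oplus X)$ and $\Gamma=\End_\CC(M\oplus Y)$, and let
$T$ be the $\Lambda$-$\Gamma$-bimodule of all morphisms
$M\oplus X\to M\oplus Y$ that factor through an object of $\add(M)$.

$(1)$ $T$ is a tilting $\Lambda$-module of projective dimension at most
$1$, and $\End_\Lambda(T)\simeq\Gamma$. Hence $\Lambda$ and $\Gamma$ are
derived-equivalent via a tilting module.

$(2)$ $\fd(\Lambda)\le\fd(\Gamma)+1$ and
$\fd(\Gamma)\le\fd(\Lambda)+1$. Hence one of these finitistic dimensions
is finite exactly when the other is.
\end{Theo}

The definition of $T$ is self-dual. So the given sequence provides a
projective resolution of ${}_\Lambda T$ and another of $T_\Gamma$, and
$\Hom_\Lambda(-,T)$ carries the first to the second. This one
observation gives both $\End_\Lambda(T)\simeq\Gamma$ and
$\Ext^1_\Lambda(T,T)=0$. No lifts, homotopies or auxiliary rings occur.
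Beyond basic homological algebra, we quote only the classical theorem
that a tilting module induces a derived equivalence.

As a left module, $T$ is isomorphic to the module used in \cite{HX}. In
various mutation settings the full group $\Hom(M\oplus X,M\oplus Y)$ is
known to be a tilting bimodule; see \cite{Iy,IW,CK}. Applying
$\Hom_\Lambda(-,T)$ to a coresolution of $\Lambda$ is the usual way to
prove that tilting is left-right symmetric (see \cite{Mi}). Our
contribution is to run this step backwards: the resolution over $\Gamma$
is known beforehand, and it proves that $T$ is tilting. The statement on
finitistic dimensions is quoted in \cite{HX} from Happel \cite{Ha2}. For
completeness we prove it, by a standard truncation argument (compare
\cite{Ha2,PX,Kr}).

Section \ref{prelim} fixes notation. Section \ref{proof} contains the
proof of Theorem \ref{main} and extends part (1) to longer sequences.
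Section \ref{example}, which the proof does not use, shows by an example
that some care is needed in defining the finitistic dimension of a
non-noetherian ring.

\section{Preliminaries}\label{prelim}

We follow the conventions of \cite{HX}. Modules are left modules unless
stated otherwise, and $fg$ means first $f$, then $g$. For objects $V,W$
of an additive category $\CC$ we abbreviate $\Hom_\CC(V,W)$ to $(V,W)$.
This is an $\End_\CC(V)$-$\End_\CC(W)$-bimodule. The direct summands of
finite direct sums of copies of $V$ form the full subcategory $\add(V)$.

Let $\Lambda=\End_\CC(V)$ and $E\in\add(V)$. Then $(V,E)$ is a finitely
generated projective $\Lambda$-module, and for every object $W$ the
Yoneda map
\begin{equation}\label{yoneda}
(E,W)\lra\Hom_\Lambda\bigl((V,E),(V,W)\bigr),\qquad
h\longmapsto(u\mapsto uh),
\end{equation}
is bijective. Both claims are evident for $E=V$ and pass to finite sums
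and summands. Dually, $(E,W)$ is a projective right $\End_\CC(W)$-module
if $E\in\add(W)$.

For a ring $A$, let $\Db A$ be the bounded derived category of all
$A$-modules. An object of $\Db A$ is \emph{perfect} if it is isomorphic
to a bounded complex of finitely generated projective modules. Perfect
objects are closed under shifts, cones and direct summands. A module is
perfect precisely when it has a finite resolution by finitely generated
projective modules.

The \emph{finitistic dimension} $\fd(A)$ is the supremum of the
projective dimensions of the perfect $A$-modules, as in \cite{Kr}. In
\cite{HX} it is defined for Artin algebras, using the finitely generated
modules of finite projective dimension. The two definitions agree for
Artin algebras, and indeed for all left noetherian rings.

A $\Lambda$-module $T$ is \emph{tilting} if it is perfect,
$\Ext^i_\Lambda(T,T)=0$ for $i>0$, and there is an exact sequence
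$0\to\Lambda\to T^0\to\cdots\to T^m\to0$ with all $T^i\in\add(T)$. The
following theorem is due to Happel \cite{Ha1} and, for arbitrary rings,
to Cline, Parshall and Scott \cite[Theorem 2.1]{CPS}; see also
\cite[Section 4]{Ke}.

\begin{Theo}\label{tilting}
If $T$ is a tilting module over a ring $\Lambda$ and
$\Gamma=\End_\Lambda(T)$, then $T\otimes^{\bf L}_\Gamma-$ and
${\bf R}\!\Hom_\Lambda(T,-)$ are mutually quasi-inverse triangle
equivalences between $\Db\Gamma$ and $\Db\Lambda$.
\end{Theo}

\section{Almost $\DD$-split sequences and tilting bimodules}\label{proof}

In this section we prove Theorem \ref{main}. We begin with the notion
introduced in \cite[Definition 3.1]{HX}.

\begin{Def}\label{def}
Let $\DD$ be a full subcategory of an additive category $\CC$. A
sequence $X\lraf{f}M'\lraf{g}Y$ with $M'\in\DD$ is almost $\DD$-split if

$(1)$ every morphism from $X$ to an object of $\DD$ factors through $f$,
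and every morphism from an object of $\DD$ to $Y$ factors through $g$;

$(2)$ $f$ is a kernel of $g$, and $g$ is a cokernel of $f$.
\end{Def}

The next lemma contains the whole argument for Theorem \ref{main}(1).

\begin{Lem}\label{key}
Let $V\lraf{a}E\lraf{b}W$ be an almost $\add(M)$-split sequence with
$M\in\add(V)\cap\add(W)$. Put $\Lambda=\End_\CC(V)$ and
$\Gamma=\End_\CC(W)$, and let $T\subseteq(V,W)$ be the sub-bimodule of
morphisms that factor through an object of $\add(M)$. Then
${}_\Lambda T$ is a tilting module, right multiplication
$\rho:\Gamma\to\End_\Lambda(T)$ is a ring isomorphism, and both
${}_\Lambda T$ and $T_\Gamma$ have projective dimension at most $1$.
\end{Lem}

\begin{proof}
Definition \ref{def}(1) gives $T=(V,E)\,b=a\,(E,W)$. So Definition
\ref{def}(2) gives exact sequences
\begin{gather}
0\lra\Lambda\lraf{\cdot a}(V,E)\lraf{\cdot b}T\lra0,\label{left}\\
0\lra\Gamma\lraf{b\cdot}(E,W)\lraf{a\cdot}T\lra0.\label{right}
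\end{gather}
Since $E\in\add(V)\cap\add(W)$, these are projective resolutions of
${}_\Lambda T$ and $T_\Gamma$, and the first shows that ${}_\Lambda T$
is perfect.

Apply $\Hom_\Lambda(-,T)$ to \eqref{left} and place \eqref{right} above
the result:
\[
\minCDarrowwidth14pt
\begin{CD}
0@>>>\Gamma@>{b\cdot}>>(E,W)@>{a\cdot}>>T@>>>0\\
@. @VV{\rho}V @VV{\simeq}V @VV{\simeq}V\\
0@>>>\End_\Lambda(T)@>>>\Hom_\Lambda((V,E),T)@>>>
\Hom_\Lambda(\Lambda,T)@>>>\Ext^1_\Lambda(T,T)@>>>0.
\end{CD}
\]
Each vertical map sends a morphism to right multiplication by it, so the
squares commute by associativity. The middle one is bijective by
\eqref{yoneda}, because every composite $V\to E\to W$ lies in $T$. The
rows are exact, so $\rho$ is bijective and $\Ext^1_\Lambda(T,T)=0$.

Finally, write $1_E=\sum_{k=1}^m i_kp_k$ with $i_k\in(E,W)$ and
$p_k\in(W,E)$. The map $(V,E)\to T^m$, $u\mapsto(ui_k)_k$, is split by
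$(t_k)_k\mapsto\sum_k t_kp_k$. Hence $(V,E)\in\add(T)$, and \eqref{left}
is also the required coresolution of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(1)$]
The sequences $M\lraf{1}M\lra0$ and $0\lra M\lraf{1}M$ are almost
$\add(M)$-split, and Definition \ref{def} is stable under finite direct
sums. Adding these two to the given sequence, we obtain an almost
$\add(M)$-split sequence
\[
M\oplus X\lra M\oplus M'\oplus M\lra Y\oplus M.
\]
Now apply Lemma \ref{key} and Theorem \ref{tilting}.
\end{proof}

Both inequalities in Theorem \ref{main}(2) come from the following
lemma.

\begin{Lem}\label{findim}
Let $A$ and $B$ be rings, and let $\Phi:\Db A\to\Db B$ be a triangle
equivalence. Suppose that $\Phi(A)$ is perfect and that, for every
$A$-module $N$, the cohomology of $\Phi(N)$ lies in degrees $-1$ and
$0$. Then $\fd(A)\le\fd(B)+1$.
\end{Lem}

\begin{proof}
We may assume that $d=\fd(B)$ is finite. Let $N$ be a perfect
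$A$-module. Then $\Phi(N)$ is isomorphic to a bounded complex $P$ of
finitely generated projective modules, exact in degrees below $-1$. The
cokernel of $P^{-2}\to P^{-1}$ is therefore perfect, so its $d$-th
syzygy is projective. Truncating $P$ at this syzygy, we may assume that
$P^i=0$ for $i<-d-1$. For any $A$-module $L$, represent $\Phi(L)$ by a
complex $Q$ that vanishes in positive degrees. There is no nonzero chain
map $P\to Q[d+2]$, so
$\Ext_A^{d+2}(N,L)\simeq\Hom_{\Db B}(P,Q[d+2])=0$. Thus
$\pd_A(N)\le d+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(2)$]
Let $F=T\otimes^{\bf L}_\Gamma-$ and $G={\bf R}\!\Hom_\Lambda(T,-)$. The
objects $F(\Gamma)=T$ and $G(T)=\Gamma$ are perfect. So is $G(\Lambda)$,
by \eqref{left} and $(V,E)\in\add(T)$. On modules we have
$H^{-i}F=\Tor_i^\Gamma(T,-)$ and $H^iG=\Ext^i_\Lambda(T,-)$. These
vanish unless $i\in\{0,1\}$, since $T$ has projective dimension at most
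$1$ on both sides. Hence Lemma \ref{findim} applies to $F$ and to
$G[1]$.
\end{proof}

\noindent{\it Remark.} The same inequalities hold for the big finitistic
dimension, which is taken over all modules of finite projective
dimension. In the last two proofs, allow all projective modules in the
definition of ``perfect'', and evaluate the functors on arbitrary direct
sums of copies of $A$, $\Gamma$, $\Lambda$ and $T$.

\medskip
The proof of Theorem \ref{main} is now complete. The applications in
\cite{HX} to $n$-almost split sequences and Auslander-Reiten triangles
rest on a more general statement, \cite[Lemma 3.4]{HX}. Our argument
proves it as well.

\begin{Prop}\label{long}
Let $X\lraf{f}M_n\lra\cdots\lra M_1\lraf{g}Y$ be a sequence in $\CC$
with all $M_i\in\add(M)$, where $f$ and $g$ satisfy Definition
\ref{def}$(1)$ for $\DD=\add(M)$. Put $V=M\oplus X$ and $W=M\oplus Y$,
and assume that the induced sequences
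\begin{gather*}
0\to(V,X)\to(V,M_n)\to\cdots\to(V,M_1)\to(V,Y),\\
0\to(Y,W)\to(M_1,W)\to\cdots\to(M_n,W)\to(X,W)
\end{gather*}
are exact. Define $\Lambda$, $\Gamma$ and $T$ as in Theorem \ref{main}.
Then $T$ is a tilting $\Lambda$-module of projective dimension at most
$n$, and $\End_\Lambda(T)\simeq\Gamma$.
\end{Prop}

\begin{proof}
Adding $M\lraf{1}M$ at each end gives a sequence
$V\to E_n\to\cdots\to E_1\to W$ with all $E_i\in\add(M)$. The hypotheses
then give exact sequences
\begin{gather*}
0\to\Lambda\to(V,E_n)\to\cdots\to(V,E_1)\to T\to0,\\
0\to\Gamma\to(E_1,W)\to\cdots\to(E_n,W)\to T\to0.
\end{gather*}
As in Lemma \ref{key}, each $(V,E_i)$ is finitely generated projective
and lies in $\add(T)$. By \eqref{yoneda}, the functor
$\Hom_\Lambda(-,T)$ turns $\Lambda\to(V,E_n)\to\cdots\to(V,E_1)$ into
$(E_1,W)\to\cdots\to(E_n,W)\to T$. So the second sequence shows that
$\Ext^i_\Lambda(T,T)=0$ for $i>0$ and that right multiplication
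$\Gamma\to\End_\Lambda(T)$ is bijective.
\end{proof}

\section{An Example}\label{example}

Following Bass \cite{Ba1}, let $\lfPD(A)$ be the supremum of the finite
projective dimensions of all finitely generated $A$-modules. It equals
$\fd(A)$ if $A$ is left noetherian. We show that for general rings its
finiteness is not preserved in Theorem \ref{main}. Thus the definition
given for Artin algebras in \cite{HX} cannot be carried over word for
word to arbitrary rings.

\medskip
\noindent{\bf The sequence.} For a ring extension $R\subseteq S$,
consider the rings (compare \cite{La})
\[
\Lambda=\begin{pmatrix}R&S\\0&S\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}S&S\\0&R\end{pmatrix}.
\]
View the first column $X=\binom R0$ of $\Lambda$ as a submodule of the
second column $M=\binom SS$, and put $Y=M/X$. The module $M$ is
projective, and restriction $S=(M,M)\to(X,M)$ is bijective. Hence
$X\to M\to Y$ is an almost $\add(M)$-split sequence of
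$\Lambda$-modules. Moreover $(Y,M)=0$, $(M,Y)=S$ and
$(Y,Y)=\{s\in S\mid Rs\subseteq R\}=R$. So
$\End_\Lambda(M\oplus X)\simeq\Lambda$ and
$\End_\Lambda(M\oplus Y)\simeq\Gamma$. We need two estimates.

(a) $\lfPD(\Gamma)\le\max\{\gd(S),\,\lfPD(R)+1\}$. Indeed, the diagonal
idempotents of $\Gamma$ give every $\Gamma$-module $N$ a submodule $N_1$
that is an $S$-module, with quotient $N_2$ an $R$-module. As left
$\Gamma$-modules, the quotient rings $S$ and $R$ have projective
dimension $0$ and at most $1$, respectively. Therefore
$\pd_\Gamma(N)\le\max\{\pd_S(N_1),\,\pd_R(N_2)+1\}$. The exact functor
$N\mapsto N_2$ sends $\Gamma$ to $R$, so it preserves finite generation
and finiteness of projective dimension. This proves (a).

(b) If $I$ is a left $R$-submodule of $S$ with $1\le\pd_R(I)<\infty$,
then $\lfPD(\Lambda)>\pd_R(I)$. Indeed, the quotient ring $R$ is
projective as a left $\Lambda$-module, so
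$\pd_\Lambda\binom I0=\pd_R(I)$. Hence the cyclic module $M/\binom I0$
has projective dimension $\pd_R(I)+1$.

\medskip
\noindent{\bf The rings.} Fix a field $k$. For $n\ge3$, let
$D_n=k[[x_1,\dots,x_n]]$, with maximal ideal $\mathfrak m$ and fraction
field $K_n$, and put $R_n=k+\mathfrak m^2$. Since $D_n$ is module-finite
over $R_n$, the local domain $R_n$ is noetherian by the Eakin-Nagata
theorem. It has depth $1$, because $x_1^3$ is a nonzero socle element of
$R_n/x_1^2R_n$. The Auslander-Buchsbaum formula gives $\lfPD(R_n)\le1$.

Next we invert one element, a device of Bass \cite{Ba2}. The ring
$L_n=R_n[x_1^{-2}]=D_n[x_1^{-1}]$ has projective dimension at most $1$
over $R_n$. Its ideal $I_n=(x_2,\dots,x_n)L_n\subseteq K_n$ has
projective dimension $n-2$ over $L_n$, by the Koszul resolution.
Localization and change of rings give $n-2\le\pd_{R_n}(I_n)\le n-1$.

Inside $\prod_nK_n$, take
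\[
R=k\cdot1+\bigoplus_{n\ge3}R_n\ \subseteq\
S=k\cdot1+\bigoplus_{n\ge3}K_n .
\]
Each $R_n$ is a direct factor of the ring $R$, so
$\pd_R(I_n)=\pd_{R_n}(I_n)$. Any $R$-module $N$ has the submodule
$\bigoplus_nR_nN$. The quotient is a vector space over
$k=R/\bigoplus_nR_n$, and $\pd_R(k)\le1$. If $N$ is finitely generated
of finite projective dimension, then so is each $R_n$-module $R_nN$.
Hence $\lfPD(R)\le1$. The same filtration for $S$-modules gives
$\gd(S)\le1$. By (a) and (b),
\[
\lfPD(\Gamma)\le2\qquad\text{and}\qquad\lfPD(\Lambda)=\infty .
\]

\end{document}
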